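# Vacuum Rényi correlations of real order and the hot-spot bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vacuum sandwiched Rényi mutual information (SRMI) of two disjoint balls in any $d$-dimensional CFT with a finite thermal partition function $Z$. Working with local von Neumann algebras, we prove the recently proposed identity between integer-order SRMI and a higher-genus partition function. We then derive an exact formula at every real order $\alpha\ge2$ that isolates the term $\frac{\alpha}{\alpha-1}\log Z$. It proves the lower half of the hot-spot conjecture for these geometries in every dimension, with a bounded error. It also shows that SRMI is infinite for cross ratio $\eta\ge\sin^2(\pi/\alpha)$, a threshold that free fermions attain. In $d=2$, a path-integral derivation gives SRMI at every real order $\alpha>1$, and the result saturates the bound up to a constant.

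*Introduction*—Divergences from the product state are natural measures of correlation in field theory, because they need no cutoff and cannot grow under local operations. The sandwiched Rényi divergence [1] gives one such measure for each order $\alpha>1$, the SRMI [2]:

$$\widetilde I_\alpha=\widetilde D_\alpha(\rho\Vert\sigma)=\frac{1}{\alpha-1}\log\mathrm{Tr}\Big(\sigma^{\frac{1-\alpha}{2\alpha}}\rho\,\sigma^{\frac{1-\alpha}{2\alpha}}\Big)^{\alpha},\tag{1}$$

where $\rho=\rho_{AB}$ and $\sigma=\rho_A\otimes\rho_B$. For two disjoint equal-time balls in a CFT vacuum, we may take $A$ to have radius $\xi=e^{-\ell}<1$ and $B$ to be the exterior of the unit ball. The cross ratio is $\eta=4\xi/(1+\xi)^2$. Let $D$ be the Hamiltonian on $S^{d-1}$, let $Z(\beta)=\mathrm{Tr}\,e^{-\beta D}$, and define

$$\cosh\frac{\beta_\alpha}{4}=\cosh\frac{\ell}{2}\,\sin\frac{\pi}{\alpha},\qquad \xi_\alpha=\tan^2\frac{\pi}{2\alpha}.\tag{2}$$

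For $\alpha\ge2$, $\beta_\alpha$ is positive exactly when $\xi<\xi_\alpha$, that is, when $\eta<\sin^2(\pi/\alpha)$. Note that $\beta_2=2\ell$.

Using formal density matrices and the radial expansion of Ref. [3], Jia [4] identified $e^{(n-1)\widetilde I_n}$ at integer $n$ with the vacuum-normalized partition function $\widehat Z_n$ on $\#^{n-1}(S^1\times S^{d-1})$. He deduced that $\widehat Z_n\ge Z(\beta_n)$. For $n\ge3$, the hot-spot conjecture of Benjamin, Lee, Ooguri and Simmons-Duffin [5] predicts much faster growth,

$$\widehat Z_n\sim R_n\,Z(\beta_n)^n\qquad(\xi\uparrow\xi_n),\tag{3}$$

with a constant $R_n$. Modular invariance gives Eq. (3) in $d=2$ [4,5], but it is conjectural for $d\ge3$. Ref. [4] also leaves open an operator-algebraic proof of its identity. The closest rigorous results concern the order-two computation: they bound the von Neumann mutual information by $Z$ [6,7], using an identity of Buchholz, D'Antoni and Longo [8].

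Here we prove the identity for all integers $n\ge2$. We then treat real orders, where no replica manifold exists, by comparing $\alpha$ with its Hölder conjugate. This gives an exact formula for $\widetilde I_\alpha$ and the universal bound $\widehat Z_n\ge Z(\beta_n)^n/Z(\beta_2)$. Two explicit evaluations show that the bound is sharp.

*Modular construction and CFT partition function*—We consider a nontrivial local conformal net on $\mathbb R\times S^{d-1}$ in its positive-energy vacuum representation $\mathcal H$. Our only further assumption is that $Z(\beta)<\infty$ for all $\beta>0$.

Let $\mathcal M$ be the algebra of the unit ball, with vacuum modular data $(\Delta,J)$. The algebra of $B$ is $\mathcal M'$, and the modular data are geometric [9]:

$$D=\tfrac12(P_0+K_0),\qquad \Delta=e^{-\pi(P_0-K_0)},\qquad JDJ=D.$$

Here $P_0,K_0\ge0$ generate time translations and the corresponding special conformal transformations. Dilation by $e^{-\ell}$ is an isomorphism $T_\ell$ from $\mathcal M$ onto the algebra of $A$. With $\iota O=\Delta^{1/4}O\Omega$, the identity of Ref. [8] reads

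$$\iota\,T_\ell(O)=e^{-\ell D}\,\iota O,\qquad O\in\mathcal M.\tag{4}$$

Density matrices are replaced by elements of the Haagerup spaces $L^p$ [10]. These multiply as operators, admit polar decompositions and obey Hölder's inequality, and $L^1$ carries a cyclic trace. Let $h\in L^1(\mathcal M)$ represent the vacuum. Then $\mathcal H=L^2(\mathcal M)$, $\Omega=h^{1/2}$, $Jv=v^*$ and $\iota O=h^{1/4}Oh^{1/4}$. Multiplication by a power of $h$ is injective, and $h^tv=(\Delta^tv)h^t$ on the domain of $\Delta^t$ for $0\le t\le\frac12$.

Write $\alpha'=\alpha/(\alpha-1)$. The precise meaning of Eq. (1) is [11]

$$\widetilde D_\alpha(\rho\Vert\sigma)=\alpha'\log\|Y\|_\alpha\quad\text{if}\quad\rho=\sigma^{\frac1{2\alpha'}}\,Y\,\sigma^{\frac1{2\alpha'}},\tag{5}$$

with $Y\in L^\alpha$ positive and supported within the support of $\sigma$. If no such $Y$ exists, the divergence is $+\infty$. It is nonnegative, increases with $\alpha$, and obeys data processing.

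We use $T_\ell$ to regard $\rho$ and $\sigma$ as states on $\mathcal N=\mathcal M\bar\otimes\mathcal M'$. Denote the antilinear isomorphism $O\mapsto JOJ$, and its extension to $L^p$, by a bar. Then $\sigma=h\otimes\bar h$, and Eq. (4) gives

$$\rho(O_1\otimes\bar O_2)=\langle\Delta^{1/2}O_2\Omega,\,T_\ell(O_1)\Omega\rangle=\langle\iota O_2,\,\xi^{D}\iota O_1\rangle .$$

In an orthonormal basis with $De_a=E_ae_a$, and using $JDJ=D$, this says

$$\rho=\sigma^{1/4}X_\xi\,\sigma^{1/4},\qquad X_\xi=\sum_a\xi^{E_a}\,e_a\otimes\bar e_a\in L^2(\mathcal N).\tag{6}$$

Viewed as a Hilbert–Schmidt operator on $\mathcal H$, the vector $X_\xi$ is $\xi^D$. Hence $\widetilde I_2=\log Z(\beta_2)$.

For $\alpha\ge2$ put $b=\frac14-\frac1{2\alpha}$. Define $\|v\|_{(\alpha)}=\|y\|_\alpha$ if $v=h^byh^b$ with $y\in L^\alpha$, and $+\infty$ otherwise. With the same definition on $\mathcal N$, we have $\widetilde I_\alpha=\alpha'\log\|X_\xi\|_{(\alpha)}$. By $L^p$ duality,

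$$\|v\|_{(\alpha)}=\sup\Big\{|\langle\iota O,v\rangle|:\ \big\|h^{\frac1{2\alpha'}}Oh^{\frac1{2\alpha'}}\big\|_{\alpha'}\le1\Big\},\tag{7}$$

so this norm is lower semicontinuous on $L^2$.

Now let $\alpha=n$ be an integer. The amplitude of a sphere with $n$ equally spaced holes of radius $\sqrt\xi$ is the multilinear form

$$C_\xi(\iota O_1,\dots,\iota O_n)=\mathrm{tr}\prod_{j=1}^n h^{1/n}\,T_{\ell/2}(O_j),\tag{8}$$

a vacuum correlator at modular angles $2\pi j/n$. Sewing two such spheres gives its squared Hilbert–Schmidt norm. We take this as the definition of $\widehat Z_n(\xi)$, with value $+\infty$ if $C_\xi$ has no Hilbert–Schmidt extension.

Let $\kappa=\sup_{\|v\|=1}\|\xi^{D/2}v\|_{(n)}$, and suppose first that $\kappa<\infty$. Then $e_a=h^by_ah^b$ with $\|y_a\|_n^2\le\kappa^2\xi^{-E_a}$. Hölder's inequality makes $C_\xi$ bounded, and in the energy basis

$$\widehat Z_n(\xi)=\sum_{a_1,\dots,a_n}\xi^{\sum_jE_{a_j}}\,\big|\mathrm{tr}(y_{a_1}\cdots y_{a_n})\big|^2 .\tag{9}$$

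This is the state sum of Ref. [4]. For $\xi'<\xi$, the series $Y=\sum_a\xi'^{E_a}y_a\otimes\bar y_a$ converges absolutely in $L^n$, because $Z$ is finite. Multiplying it out gives $\mathrm{tr}\,Y^n=\widehat Z_n(\xi')$.

As $\xi'\uparrow\xi$, the right side increases to $\widehat Z_n(\xi)$. The left side tends to $e^{(n-1)\widetilde I_n(\xi)}$, since data processing bounds it above by this value and lower semicontinuity bounds its limit below. So the two quantities agree when $\kappa<\infty$.

It remains to show that $\kappa<\infty$ whenever either quantity is finite. If $\widetilde I_n<\infty$, set $k=h^{1/2n'}Oh^{1/2n'}$. Then

$$\|\xi^{D/2}\iota O\|^2=\rho(O\otimes\bar O)=\mathrm{tr}\,[Y(k\otimes\bar k)]\le\|Y\|_n\|k\|_{n'}^2,$$

and Eq. (7) gives $\kappa^2\le\|Y\|_n$. If instead $\widehat Z_n<\infty$, then for $O\ge0$,

$$\|\xi^{D/2}\iota O\|_{(n)}^n=C_\xi(\iota O,\dots,\iota O)\le\widehat Z_n^{1/2}\|\iota O\|^n .$$

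Lower semicontinuity extends this estimate to all positive elements of $L^2$. Every vector is a combination of four positive ones of no greater norm, so $\kappa\le4\widehat Z_n^{1/2n}$. We conclude that, with infinite values allowed,

$$\boxed{\ \widetilde I_n=\frac1{n-1}\log\widehat Z_n(\xi),\qquad n=2,3,\dots,\quad 0<\xi<1.\ }\tag{10}$$

*Real orders: thermal factorization*—Fix a real $\alpha\ge2$ and $\xi<\xi_\alpha$. We first show that a Euclidean modular rotation of $X_\xi$ is a thermofield double. A related effective temperature, depending on modular time, appears in the two-point sector of Ref. [3].

The operators $P_0$ and $K_0$ generate an $\mathfrak{sl}(2,\mathbb R)$ algebra. In its two-dimensional representation, with Pauli matrices $\mathsf s_i$, take $D=\mathsf s_3/2$ and $P_0-K_0=i\mathsf s_1$. Then

$$\Delta^{-b}e^{-\ell D}\Delta^{-b}=\cosh\tfrac\ell2\,(\cos2\pi b+i\mathsf s_1\sin2\pi b)-\mathsf s_3\sinh\tfrac\ell2 .$$

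Since $\cos2\pi b=\sin(\pi/\alpha)$, this is

$$\Delta^{-b}e^{-\ell D}\Delta^{-b}=\exp\Big[-\frac{\beta_\alpha}{4}\big(e^{-\chi}P_0+e^{\chi}K_0\big)\Big]=U e^{-\beta_\alpha D/2}U^*,\tag{11}$$

where $\tanh\chi=\coth(\ell/2)\cos(\pi/\alpha)$ and $U$ is the dilation by $e^{-\chi}$.

Equation (11) also holds on $\mathcal H$, between vectors of compact modular spectrum. To see this, recall that a positive-energy representation of $\widetilde{SL}(2,\mathbb R)$ extends holomorphically to the open semigroup of elements $ge^{-H}$, where $H$ is a positive multiple of a conjugate of $D$ [12]. The matrix above stays in this semigroup as $b$ varies over a complex neighborhood of the segment $[-b,b]$. For small imaginary $b$, the operator identity is the group law. Both sides have holomorphic matrix elements, so they agree along the segment.

Let $V\in L^2(\mathcal N)$ be the vector given by the Hilbert–Schmidt operator (11). Such test vectors span a core for the powers of the modular operator $\Delta_\sigma=\Delta\otimes\bar\Delta$, so $V=\Delta_\sigma^{-b}X_\xi$. Thus

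$$\sigma^bV=X_\xi\,\sigma^b,\qquad\|V\|_2^2=Z(\beta_\alpha).\tag{12}$$

We need two normalized states. The first is

$$\nu=V^*V/Z(\beta_\alpha),$$

which $V$ induces on the commutant of $\mathcal N$. Undoing $U$ shows that $\nu$ is the thermofield double at inverse temperature $\beta_\alpha$, restricted in each copy to a cap of angular radius $2\arctan e^{-\chi}$.

The second state comes from the conjugate order $\alpha'\le2$. The element

$$Y'=\sigma^bX_\xi\sigma^b=\sigma^{2b}V\in L^{\alpha'}$$

always exists, and $\rho=\sigma^{1/2\alpha}Y'\sigma^{1/2\alpha}$. Therefore $\widetilde I_{\alpha'}=\alpha\log\|Y'\|_{\alpha'}$. We set $\mu=(Y'/\|Y'\|_{\alpha'})^{\alpha'}$.

Suppose that $\widetilde I_\alpha<\infty$, so that $X_\xi=\sigma^bY\sigma^b$. Equation (12) gives $V=Y\sigma^{2b}$ and $Y'=\sigma^{2b}Y\sigma^{2b}$. Take the polar decomposition $Y^{1/2}\sigma^{2b}=uY'^{1/2}$. Here $u^*u$ is the support of $Y'$, and $uu^*$ is the support of $Y$ because $\sigma$ is faithful. It follows that

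$$V^*V=Y'^{1/2}\,W\,Y'^{1/2},\qquad W=u^*Yu,\qquad\|W\|_\alpha=\|Y\|_\alpha .\tag{13}$$

Since $Y'^{1/2}$ is proportional to $\mu^{1/2\alpha'}$, Eq. (13) has exactly the form (5). We read off

$$\widetilde D_\alpha(\nu\Vert\mu)=\alpha'\log\frac{\|Y\|_\alpha\,\|Y'\|_{\alpha'}}{Z(\beta_\alpha)} .$$

Conversely, suppose that $\widetilde D_\alpha(\nu\Vert\mu)<\infty$. Then $V^*V=Y'^{1/2}WY'^{1/2}$ for a positive $W\in L^\alpha$ supported within the support of $Y'$. Hence $V=uW^{1/2}Y'^{1/2}$ for a partial isometry $u$. Substituting into $Y'=\sigma^{2b}V$ and cancelling $Y'^{1/2}$ on the right gives $Y'^{1/2}=\sigma^{2b}uW^{1/2}$. Multiplying by the adjoint yields $X_\xi=\sigma^b\,uWu^*\,\sigma^b$, so $\widetilde I_\alpha<\infty$.

The two divergences are therefore finite together. This proves our main identity, for all real $\alpha\ge2$ and $\xi<\xi_\alpha$:

$$\boxed{\ \widetilde I_\alpha=\frac{\alpha}{\alpha-1}\log Z(\beta_\alpha)-\frac{\widetilde I_{\alpha'}}{\alpha-1}+\widetilde D_\alpha(\nu\Vert\mu).\ }\tag{14}$$

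*Higher orders: hot-spot bound and finite-separation divergence*—The last term of Eq. (14) is nonnegative, and $\widetilde I_{\alpha'}\le\widetilde I_2=\log Z(\beta_2)$. Hence

$$\boxed{\ \widetilde I_\alpha\ \ge\ \frac{\alpha}{\alpha-1}\log Z(\beta_\alpha)-\frac1{\alpha-1}\log Z(\beta_2),\ }\tag{15}$$

with equality at $\alpha=2$. Because $\beta_2\ge\beta_\alpha$, the right side is at least $\log Z(\beta_\alpha)$. At integer order, Eq. (15) thus improves the bound $\frac1{n-1}\log Z(\beta_n)$ of Ref. [4] by a factor of at least $n-1$ throughout $\xi<\xi_n$.

For $\alpha>2$ and $\xi\uparrow\xi_\alpha$, we have $\beta_\alpha\asymp(\xi_\alpha-\xi)^{1/2}$, while $\beta_2$ stays away from zero. Since $\mathcal H$ is infinite-dimensional, the first term of Eq. (15) diverges, and the second remains bounded. Data processing then gives

$$\widetilde I_\alpha=+\infty\qquad\text{for all real }\alpha>2\text{ and }\eta\ge\sin^2(\pi/\alpha).\tag{16}$$

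Every order above two therefore diverges at a positive separation, including the orders $2<\alpha<3$, which the integer results cannot reach.

For integers $n\ge3$, Eqs. (10) and (14) give

$$\frac{\widehat Z_n}{Z(\beta_n)^n}=e^{(n-1)\widetilde D_n(\nu\Vert\mu)-\widetilde I_{n'}}\ \ge\ \frac1{Z(-2\log\xi_n)} .\tag{17}$$

This is the lower half of the hot-spot conjecture (3). It needs no thermal mass gap or effective action. Because the error in the logarithm is bounded, it captures every divergent term in the high-temperature expansion of $n\log Z$. It also bounds the hot-spot constant whenever that constant exists. At genus two, for example, $R_3\ge1/Z(2\log3)$.

The quantity $\widetilde I_{n'}$ is monotone and bounded as $\xi\uparrow\xi_n$. The full conjecture (3) is therefore equivalent to the convergence of $\widetilde D_n(\nu\Vert\mu)$ to a finite limit. This is a local question about the thermal state, since the caps carrying $\nu$ have radius $\simeq\frac14\beta_n\tan(\pi/n)$.

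*Explicit evaluations: free fermions and two dimensions*—We first show that the threshold (16) is optimal in every dimension. Let $\mathcal M$ be the even part of the algebra $\mathcal F$ of a free massless Dirac field. It is the range of a vacuum-preserving conditional expectation, so our norms may be computed in $\mathcal F$.

Every one-particle vector $g$ in the domain of $\Delta^{1/2}$ equals $\psi\Omega$ for a linear field $\psi\in\mathcal F$, with $\|\psi\|\le\|g\|+\|\Delta^{1/2}g\|$ [13]. Take a one-particle vector $f$ in the domains of $\Delta^{\pm b}$. Split it as $f_-+f_+$ according to $\Delta\le1$ or $\Delta>1$, and choose linear fields with $\phi_-h^{1/2}=f_-$ and $h^{1/2}\phi_+=f_+$. The same fact, applied to $\Delta^{-b}f_-$ and $\Delta^{b-1/2}f_+$, gives

$$\phi_-h^b=h^b\psi_-,\qquad h^b\phi_+=\psi_+h^b,\qquad\|\psi_\pm\|\le2\|\Delta^{\pm b}f\| .$$

The maps $v\mapsto\phi_-v\pm v\phi_+$ therefore multiply $\|v\|_{(\alpha)}$ by at most $2\|\Delta^bf\|+2\|\Delta^{-b}f\|$. By Wick's theorem, one of them sends a given wedge product $v$ to $f\wedge v$ plus contraction terms.

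To remove the contractions we use a standard doubling: take two copies of the field and replace each $f$ by $f\oplus if$. Contractions are bilinear, so they acquire the factor $1+i^2=0$. The conditional expectation onto the first copy returns the original wedge product without increasing its norm. Starting from $\|\Omega\|_{(\alpha)}=1$, we find

$$\|f_1\wedge\dots\wedge f_k\|_{(\alpha)}^2\le\prod_{j=1}^k16\big(\|\Delta^bf_j\|^2+\|\Delta^{-b}f_j\|^2\big).\tag{18}$$

Now let $f_j$ be a one-particle eigenbasis with energies $\epsilon_j$, and put $Z_1(\beta)=\sum_je^{-\beta\epsilon_j}$. For $\xi<\xi_\alpha$, Eq. (11) on the one-particle space gives $\sum_j\xi^{\epsilon_j}\|\Delta^{\pm b}f_j\|^2=Z_1(\beta_\alpha/2)$. Apply the triangle inequality to Eq. (6) in the Fock basis and use $\prod(1+t_j)\le e^{\sum t_j}$. The result is

$$\widetilde I_\alpha\le32\,\alpha'\,Z_1(\beta_\alpha/2).\tag{19}$$

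Both $Z_1$ and $\log Z$ grow as $\beta^{-(d-1)}$. So for every real $\alpha>2$ and every $d\ge2$, the fermionic SRMI is finite exactly when $\xi<\xi_\alpha$, and it diverges as $\widetilde I_\alpha\asymp(\xi_\alpha-\xi)^{-(d-1)/2}$.

We next consider a two-dimensional CFT with central charges $c=\bar c$, at any real $\alpha>1$. For $\alpha>2$ we require $\xi<\xi_\alpha$. Unlike everything above, this calculation uses Euclidean path integrals, with the usual small holes at the entangling points [14].

The operator $Y$ is the path integral on the $w$-plane cut along $A$ and $B$, with a modular wedge of angle $\pi-\pi/\alpha$ removed from each lip. The upper half of this surface is a circular quadrilateral $Q$ with four angles $\pi/\alpha$. Let $z(w)$ map $Q$ onto the upper half plane and send $(-\xi,\xi,1,-1)$ to $(0,x,1,\infty)$. This defines a cross ratio $x=x_\alpha(\xi)$. The Schwarzian of the inverse map is

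$$\tfrac12\{w,z\}=\frac{\delta}{z^2}+\frac{\delta}{(z-x)^2}+\frac{\delta}{(1-z)^2}+\frac{2\delta}{z(1-z)}-p(x)\,q(z),\tag{20}$$

with $\delta=\frac14(1-\alpha^{-2})$ and $q(z)=x(1-x)/[z(z-x)(1-z)]$. Since $w$ has trivial monodromy around $[0,x]$, the coefficient $p(x)=2\delta/x-\frac23\delta^2x+\cdots$ is the accessory parameter of the classical vacuum block [15].

By reflection, $z(w)$ reparametrizes the upper and lower lips in the same way. Up to a scalar, $Y$ is therefore unitarily equivalent to the vacuum density matrix $\rho_x$ of $[0,x]\cup[1,\infty)$. This is an operator statement, so no continuation in $\alpha$ is needed.

Let $I_\alpha(x)=S_\alpha(A)+S_\alpha(B)-S_\alpha(AB)$ be the ordinary Rényi combination for these intervals. Then

$$\log\mathrm{Tr}\rho_x^\alpha=(\alpha-1)I_\alpha(x)-\tfrac23c\alpha\delta\log x+\text{const}.$$

Insert the stress tensor in one factor of $\mathrm{Tr}\rho_x^\alpha$. By the Ward identity [14], $\langle T(z)\rangle$ is rational, has the same double poles as $\frac c{12}\{w,z\}$, and has residue $\frac1{2\alpha}\partial_x\log\mathrm{Tr}\rho_x^\alpha$ at $z=x$. The anomalous transformation law then gives

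$$\langle T(w)\rangle=z'(w)^2\,r\,q(z),\qquad r=\frac{\alpha-1}{2\alpha}I_\alpha'(x)+\frac c6\Big(p-\frac{2\delta}{x}\Big).$$

Differentiating $Y$ with respect to $\ell$ inserts $-\oint\frac{dw}{2\pi i}\,wT(w)$ and its conjugate on the circle $|w|=\sqrt\xi$. The same variation reglues the surface along this circle by the vector field $-wz'(w)\partial_z$. The residue theorem, with $0,1,\infty$ held fixed, gives

$$\frac{dx}{d\ell}=-\oint\frac{dz}{2\pi i}\,wz'(w)\,q(z).$$

Hence $\partial_\ell\log\mathrm{Tr}\,Y^\alpha=2\alpha r\,dx/d\ell$. Integrating from $\xi=0$, we obtain

$$\boxed{\ \widetilde I_\alpha(\xi)=I_\alpha(x)+\frac{c\,\alpha}{3(\alpha-1)}\int_0^x\Big(p(t)-\frac{2\delta}{t}\Big)dt .\ }\tag{21}$$

This extends the integer-order relation of Ref. [4] to real orders. As a check, take $\alpha=2$, where $x=16\xi-128\xi^2+\cdots$. The Dirac fermion has $I_2=-\frac14\log(1-x)$ [16]. Equation (21) then gives $4\xi-2\xi^2+\cdots$, in agreement with $\log Z(\beta_2)=4\log(1+\xi)+O(\xi^3)$.

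To take $x\to1$, define $\vartheta$ by $\cos(\pi\vartheta/2)=\cosh(\ell/2)\sin(\pi/\alpha)$. The logarithm of a suitable Möbius coordinate sends the curved sides of $Q$ to parallel lines a distance $\pi|\vartheta|$ apart. There are two cases:

- For $\alpha>2$, $\vartheta=i\beta_\alpha/2\pi$ and the resulting strip has length $2\pi-O(\beta_\alpha)$.
- For $\alpha<2$, $\vartheta=2/\alpha-1+O(\ell^2)$ and its length is $2\log(1/\ell)+O(1)$.

In the coordinate $\log(1-z)$, the same strip has width $\pi$ and length $L=-\log(1-x)$. Thus $L$ equals the first length divided by $|\vartheta|$, up to $O(1)$. In the middle of the strip, $w$ is a Möbius function of $(1-z)^\vartheta$, with corrections exponentially small in $L$. Comparison with Eq. (20) gives $(1-x)p+2\delta=\frac14(1-\vartheta^2)$ to the same accuracy.

In a compact modular-invariant theory, crossing gives $I_\alpha=\frac c6(1+\alpha^{-1})L+o(1)$ [14]. Equation (21) becomes

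$$\widetilde I_\alpha=\frac{c\alpha}{12(\alpha-1)}\int^L(1-\vartheta^2)\,dL+O(1).$$

For $\alpha>2$ we have $\vartheta^2=O(L^{-2})$, which is integrable. Therefore

$$\widetilde I_\alpha=\begin{cases}\dfrac{\alpha}{\alpha-1}\,\dfrac{\pi^2c}{3\beta_\alpha}+O(1),&\alpha>2,\ \ \xi\uparrow\xi_\alpha,\\[2ex]\dfrac{2c}{3(2-\alpha)}\log\dfrac1{1-\xi}+O(1),&1<\alpha<2,\ \ \xi\uparrow1.\end{cases}\tag{22}$$

By Cardy's formula, the first line saturates Eq. (15) up to a constant at every real order. The second matches the pure-state relation $\widetilde I_\alpha=2S_{2/\alpha-1}$ for touching regions, a setting studied with twist fields in Ref. [2].

*Discussion*—Equations (10) and (14)–(17) hold for every nontrivial local conformal net with finite $Z$, and Eq. (19) is equally rigorous for the Dirac field. Equations (21) and (22) hold at the level of the CFT path integral.

We have not proved the upper half of the hot-spot conjecture for interacting theories in $d\ge3$, and our lower bound covers only the $\mathbb Z_n$-symmetric manifolds that compute SRMI. An upper bound must use further dynamical input, since the free scalar in $d=3$ diverges before $\xi_3$ [4]. Equation (14) shows that any such excess growth lies entirely in the single term $\widetilde D_\alpha(\nu\Vert\mu)$.
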